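\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cc}{\mathfrak c}
\newcommand{\ov}{\overline}
\newcommand{\I}{{\bf I}}
\newcommand{\J}{{\bf J}}
\newcommand{\n}{{\bf n}}
\newcommand{\m}{{\bf m}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bt}{{\bf t}}
\newcommand{\br}{{\bf r}}
\newcommand{\be}{{\bf e}}
\newcommand{\bx}{{\bf x}}
\newcommand{\zero}{{\bf 0}}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\R}{\mathcal R}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
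\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}

\begin{document}

\title[Completeness of power products of ideals]{Completeness of power products of ideals in dimension at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every analytically unramified local ring of dimension $d\geq 3$ with infinite residue field, we determine which subsets of $\NN^s$ occur as the set of $\n$ for which a power product $I_1^{n_1}\cdots I_s^{n_s}$ of $\mm$-primary ideals is complete. Apart from containing the origin, such a set is restricted only by the finiteness of the normal multi-Rees algebra. In a regular local ring we also prescribe the lengths. In particular, the functions $\lambda(\ov{I^n}/I^n)$ are exactly the functions $\NN\to\NN$ which vanish at $0$ and are eventually polynomial of degree at most $d-1$.
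\end{abstract}
\maketitle

\section{Introduction}

Our aim is to find all the restrictions on which power products of finitely many $\mm$-primary ideals of a local ring $(R,\mm)$ can be complete, and to measure by how much the other products can fail to be complete.

We write $\ov I$ for the integral closure of an ideal $I$. The ideal is complete if $I=\ov I$, and normal if all its powers are complete. By Zariski's Product Theorem \cite{Z}, \cite[Appendix 5]{ZS}, the complete ideals of a two-dimensional regular local ring are closed under multiplication. C.~Huneke \cite{Hu} found that this breaks down in dimension three. A substitute for monomial ideals was discovered by L.~Reid, L.~G.~Roberts and M.~A.~Vitulli \cite[Proposition 3.1]{RRV}: a monomial ideal in $d$ variables is normal as soon as its first $d-1$ powers are complete. S.~K.~Masuti, T.~J.~Puthenpurakal and J.~K.~Verma \cite{MPV} treated products of monomial ideals in three variables. P.~Sarkar and Verma then traced the phenomenon to a vanishing condition on local cohomology. For $\I=(I_1,\dots,I_s)$ and $\n\in\NN^s$, put $\I^\n=I_1^{n_1}\cdots I_s^{n_s}$ and $|\n|=n_1+\dots+n_s$. Let $\R(\I)=\bigoplus_\n\I^\n$ and $\ov\R(\I)=\bigoplus_\n\ov{\I^\n}$, and let $\R_{++}$ be the sum of the components of $\R(\I)$ with all $n_i\geq1$.

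\begin{theorem}[Sarkar--Verma \cite{SV}]\label{sv}
Let $I_1,\dots,I_s$ be $\mm$-primary ideals of an analytically unramified local ring of dimension $d\geq2$ with infinite residue field. Assume Hyry's condition, that is, $[H^i_{\R_{++}}(\ov\R(\I))]_\n=0$ for all $i\geq0$ and $\n\in\NN^s$. If the products $\I^\n$ with $|\n|\leq d-1$ are complete, then so are all the others.
\end{theorem}

Hyry's condition holds for monomial ideals. Versions involving the analytic spread are due to P.~Singla \cite{Si} and F.~Hayasaka \cite{Ha}, and normality of complete ideals with few generators is studied in \cite{AM,EGHU}. Each of these results concerns a special class of ideals. Behind them lies a general question: {\em what does the completeness of some of the products $\I^\n$ imply about the rest?} We answer this question in full.

From now on $(R,\mm)$ is an analytically unramified Noetherian local ring of dimension $d\geq1$ with infinite residue field $k$, and $\lambda$ denotes length. We write $\be_1,\dots,\be_s$ for the unit vectors of $\NN^s$ and order $\NN^s$ componentwise.

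\begin{definition}
A subset $S\subseteq\NN^s$ is {\bf eventually constant} if there is $c\in\NN$ such that for all $\n\in\NN^s$,
$$\n\in S\iff(\min\{n_1,c\},\dots,\min\{n_s,c\})\in S.$$
\end{definition}

For $s=1$ these are the finite sets and their complements. Our first main result is the following.

\begin{theorem}\label{sets}
Let $d\geq3$ and $S\subseteq\NN^s$. The following are equivalent.
\begin{enumerate}
\item There are $\mm$-primary ideals $I_1,\dots,I_s$ of $R$ with $S=\{\n\in\NN^s\mid\I^\n\text{ is complete}\}$.
\item $\zero\in S$ and $S$ is eventually constant.
\end{enumerate}
\end{theorem}

The ring is fixed in advance, so every such pattern already occurs in $k[[x,y,z]]$. We obtain Theorem \ref{sets} from a numerical statement.

\begin{definition}
The {\bf defect function} of $\mm$-primary ideals $I_1,\dots,I_s$ is $\delta_\I(\n)=\lambda(\ov{\I^\n}/\I^\n)$, $\n\in\NN^s$. A function $f:\NN^s\to\NN$ is a {\bf Hilbert function} if $f(\n)=\dim M_\n$ for a finitely generated $\NN^s$-graded module $M$ over a polynomial ring over a field, in finitely many variables with degrees in $\{\be_1,\dots,\be_s\}$. It has {\bf growth at most $g$} if $f(\n)=O(|\n|^g)$.
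\end{definition}

Every defect function is a Hilbert function of growth at most $d-1$ (Proposition \ref{necessary}). The next two theorems are converses.

\begin{theorem}\label{multi}
Let $d\geq3$, and suppose that $R$ is regular or that $k$ is algebraically closed. Then every Hilbert function $f:\NN^s\to\NN$ of growth at most $d-2$ with $f(\zero)=0$ is the defect function of $s$ $\mm$-primary ideals of $R$.
\end{theorem}

\begin{theorem}\label{single}
Let $R$ be as in Theorem \ref{multi} and let $f:\NN\to\NN$. There is an $\mm$-primary ideal $I$ with $\lambda(\ov{I^n}/I^n)=f(n)$ for all $n$ if and only if $f(0)=0$ and $f$ agrees for large $n$ with a polynomial of degree at most $d-1$.
\end{theorem}

For $s\geq2$ the number $d-2$ in Theorem \ref{multi} cannot be replaced by $d-1$; see Example \ref{top}. We do not determine which functions of growth exactly $d-1$ occur when $s\geq2$.

The closest earlier construction that we know is that of M.~Laso\'n and M.~Micha\l ek \cite{LM}. They found lattice polytopes with a single gap in an arbitrarily high degree. The dimension of these polytopes grows with the degree, as the theorem of Reid, Roberts and Vitulli requires of monomial examples. For curves in $\PP^3$, A.~P.~Rao \cite{Rao} realised every graded module of finite length as a deficiency module, but only up to a shift of degrees. Here the degrees must be prescribed exactly.

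The proof has three parts. In Section 2 we show that defect functions can be moved from points of a blow-up down to $R$, and therefore can be added. In Section 3 we convert the cokernels of multiplication of sections on a curve into defect functions. In Section 4 we build the required curves from lines arranged along a grid. The plan of adding up elementary functions follows the work of H.~T.~H\`a, H.~D.~Nguyen, N.~V.~Trung and T.~N.~Trung \cite{HNTT} on depth functions. The idea of producing ideals from a plane curve inside an exceptional divisor comes from the examples of S.~D.~Cutkosky \cite{C} and of S.~Huckaba and Huneke \cite{HH}. We refer to \cite{HS} for the basic facts on integral closure.

\section{Defect functions and blow-ups of normal ideals}

For $\ba,\bt\in\NN^s$ define the {\em elementary function} $h_{\ba,\bt}$ and its degree by
$$\sum_{\n\in\NN^s}h_{\ba,\bt}(\n)\,\bx^\n=\frac{\bx^\ba}{\prod_{i=1}^s(1-x_i)^{t_i}},\qquad \deg h_{\ba,\bt}=\sum_{i=1}^s\max\{t_i-1,0\}.$$
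The support of $h_{\ba,\bt}$ consists of the $\n\geq\ba$ such that $n_i=a_i$ whenever $t_i=0$. If $\bt\in\{0,1\}^s$, then $h_{\ba,\bt}$ is the characteristic function of this set.

\begin{lemma}\label{elementary}
The Hilbert functions are the finite sums of elementary functions. Such a sum has growth at most $g$ if and only if each summand has degree at most $g$.
\end{lemma}

\begin{proof}
Elementary functions are the Hilbert functions of shifted polynomial rings. Passing to the initial module of a presentation replaces any module by a direct sum of shifted quotients by monomial ideals, without changing its Hilbert function. Such a quotient has a finite filtration whose factors are shifted polynomial rings in subsets of the variables. This proves the first assertion.

Put $\be_\bt=\sum_{t_i>0}\be_i$. We have $h_{\ba,\bt}(\n)=O(|\n|^{\deg h_{\ba,\bt}})$, and
\begin{equation}\label{ray}
h_{\ba,\bt}(\ba+n\be_\bt)=\prod_{t_i>0}\binom{n+t_i-1}{t_i-1}
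\end{equation}
is a polynomial in $n$ of degree $\deg h_{\ba,\bt}$. The second assertion follows.
\end{proof}

\begin{proposition}\label{necessary}
Every defect function $\delta_\I$ is a Hilbert function of growth at most $d-1$, and $\delta_\I(\zero)=0$.
\end{proposition}

\begin{proof}
As $R$ is analytically unramified, $\ov\R(\I)$ is a finite $\R(\I)$-module; see \cite{R61,R84} and \cite[Proposition 2.5]{MSV}. The components of $M=\ov\R(\I)/\R(\I)$ have finite length, so a power of $\mm$ kills $M$. Each $\mm^jM/\mm^{j+1}M$ is a finite module over the standard graded $k$-algebra $\R(\I)/\mm\R(\I)$. Hence $\delta_\I$ is a Hilbert function. Clearly $M_\zero=0$.

Let $h_{\ba,\bt}$ be a summand of $\delta_\I$ with $\bt\neq\zero$. Then $\bigoplus_nM_{\ba+n\be_\bt}$ is a finite module over the Rees algebra of $\I^{\be_\bt}$, and it is killed by a power of $\mm$. The ideal $\I^{\be_\bt}$ has analytic spread $d$, so $\delta_\I(\ba+n\be_\bt)=O(n^{d-1})$. Now use \eqref{ray}.
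\end{proof}

The following form of Serre's vanishing theorem is uniform in the exponent. The same argument underlies the linear bounds for the regularity of powers in \cite{CHT,K}.

\begin{lemma}\label{uniform}
Let $Y$ be a projective scheme over a Noetherian ring $A$, with an ample sheaf $\OO(1)$. Let $\cA$ be a quasi-coherent commutative $\OO_Y$-algebra, and let $W_1,\dots,W_s$ be finite $A$-submodules of $H^0(Y,\cA)$. Let $\cW^\n\subseteq\cA$ be the $\OO_Y$-submodule generated by $W^\n=W_1^{n_1}\cdots W_s^{n_s}$. Then there is $c_0$ such that for all $c\geq c_0$ and all $\n\in\NN^s$,
$$H^1(Y,\cW^\n(c))=0\quad\text{and}\quad H^0(Y,\cW^\n(c))=H^0(Y,\OO(c))\,W^\n.$$
\end{lemma}

\begin{proof}
Let $P$ be the polynomial ring over $A$ with one variable of degree $\be_i$ for each member of a finite generating set of $W_i$. There is a graded surjection $\OO_Y\otimes_AP\to\bigoplus_\n\cW^\n$. Its kernel and its image define coherent sheaves on the projective $P$-scheme $Y\times_A\Spec P$. For $c\gg0$ the $c$th twists of both sheaves have no $H^1$. Taking components of degree $\n$ gives the result.
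\end{proof}

\begin{definition}
A {\bf model} of $R$ is the blow-up $Y=\Proj\bigoplus_jQ^j$ of a normal $\mm$-primary ideal $Q$. We put $\OO(j)=Q^j\OO_Y$, and we identify $\cJ(j)$ with $Q^j\cJ$ for an ideal sheaf $\cJ$ and $j\geq0$.
\end{definition}

Models exist, since $\ov{\mm^j}$ is normal for a suitable $j$ by \cite{R61}. For every model we have $H^0(Y,\OO(j))=Q^j$ for $j\gg0$.

\begin{lemma}\label{model}
Let $Y$ be the model defined by $Q$.
\begin{enumerate}
\item The local ring of $Y$ at each generic point of the closed fibre is a discrete valuation ring.
\item There is a closed point $y\in Y$ such that $\OO_{Y,y}$ is regular of dimension $d$.
\item Suppose that $H^0(Y,\OO(j))=Q^j$, and let $I\subseteq Q^j$ be an ideal with $I\OO_Y=\cJ(j)$. Then $\ov I=H^0(Y,\ov\cJ(j))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q$ be a local generator of $Q\OO_Y$. It is a nonzerodivisor. Since $Q$ is normal, each local ring $B$ of $Y$ is integrally closed in $B[1/q]$.

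(1) At such a point $B$ is reduced of dimension one and $B[1/q]$ is its total ring of fractions. Thus $B$ is normal.

(2) The closed fibre has an irreducible component $Z$ of dimension $d-1$, which we give its reduced structure. By (1), the ideal of $Z$ is generated by one nonzerodivisor on an open set meeting $Z$. In this open set take a closed point $y$ at which the variety $Z$ is regular.

(3) If $x\in\ov I$, then $x\in\ov{Q^j}=Q^j$. Dividing an equation of integral dependence by a power of $q$ shows that $x/q^j$ is a local section of $\ov\cJ$. Conversely, a section $x$ of $\ov\cJ(j)$ lies in $Q^j\subseteq R$ and is locally integral over $I\OO_Y$. Let $\mathfrak p$ be a minimal prime of $R$, and let $V$ be a valuation ring between $R/\mathfrak p$ and its fraction field. The map $\Spec V\to\Spec R$ lifts to $Y$, so $x\in IV$. The valuative criterion gives $x\in\ov I$.
\end{proof}

\begin{proposition}\label{transfer}
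Let $y_1,\dots,y_p$ be distinct closed points of a model $Y$ of $R$. For each $l$ let $\J_l$ be an $s$-tuple of ideals of $\OO_{Y,y_l}$ primary to its maximal ideal. Then there are $\mm$-primary ideals $I_1,\dots,I_s$ of $R$ with
$$\delta_\I=\sum_{l=1}^p[k(y_l):k]\,\delta_{\J_l}.$$
Moreover, the blow-up of $Y$ at a regular closed point is again a model of $R$.
\end{proposition}

\begin{proof}
Let $\cJ_i$ be the ideal sheaf whose stalk at $y_l$ is the $i$th ideal of $\J_l$ and which is trivial elsewhere. Choose $b\geq1$ such that all $\cJ_i(b)$ are globally generated and $H^0(\OO(j))=Q^j$ for $j\geq b$. Apply Lemma \ref{uniform} to $\cA=\OO_Y$ and the $\mm$-primary ideals $W_i=H^0(\cJ_i(b))$. Take $c\geq\max\{b,c_0\}$ and put $N=b+c$ and $I_i=Q^cW_i$. For $\n\neq\zero$ we obtain
$$\I^\n=Q^{c|\n|}W^\n=H^0(\cJ^\n(N|\n|)),\qquad H^1(\cJ^\n(N|\n|))=0.$$
By Lemma \ref{model}(3), it follows that
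$$\ov{\I^\n}/\I^\n\cong H^0\big((\ov{\cJ^\n}/\cJ^\n)(N|\n|)\big)\cong\bigoplus_{l=1}^p\ov{\J_l^\n}/\J_l^\n.$$
Taking lengths over $R$ gives the formula.

For the last assertion take $s=p=1$, and let $\cJ_1$ be the ideal of a regular closed point. Its powers are complete, so $I_1$ is normal. The blow-up of $I_1=Q^cW_1$ is the blow-up of $Y$ along $W_1\OO_Y=\cJ_1(b)$, hence along $\cJ_1$.
\end{proof}

\section{Ideals attached to linear systems on a curve}

We begin with a local computation. It uses two standard facts about monomials in a regular sequence of a Noetherian local ring; compare \cite{KS}. First, intersections of ideals generated by such monomials are computed as in a polynomial ring. Second, if the members of the sequence are given positive integer weights, then the associated graded ring of the weight filtration is a polynomial ring over the quotient by the sequence. If this quotient is reduced, the order of $x^m$ is $m$ times the order of $x$, and so all the ideals of the filtration are complete.

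\begin{lemma}\label{local}
Let $u_0,\dots,u_e$ be a regular sequence in a Noetherian local ring which generates a radical ideal $\cc$. Let $\Omega\subseteq\{1,\dots,s\}\times\{0,\dots,e\}$, and let $\Omega'\subseteq\Omega$ be empty, a single element, or all of $\Omega$. If $\Omega'\neq\emptyset$, suppose that $u_0,\dots,u_e,z$ is a regular sequence generating the maximal ideal. Put $z_\omega=z$ for $\omega\in\Omega'$ and $z_\omega=1$ otherwise, and set
$$E_i=(z_{(i,\alpha)}u_\alpha\mid(i,\alpha)\in\Omega),\qquad J_i=E_i+\cc^2.$$
Then $\J^\n$ is complete for every $\n\in\NN^s$. Moreover, for $0\leq l\leq|\n|$,
\begin{equation}\label{layers}
\J^\n\cap\cc^{|\n|+l}=\sum_{\m\leq\n,\ |\m|\leq|\n|-l}E^\m\,\cc^{2(|\n|-|\m|)}.
\end{equation}
\end{lemma}

\begin{proof}
When $\Omega'=\emptyset$, omit $z$ and its exponent $\mu$ in what follows. We have $\J^\n=\sum_{\m\leq\n}E^\m\cc^{2(|\n|-|\m|)}$. A monomial $z^\mu u^\gamma$ is a monomial multiple of one of the resulting generators if and only if there is $\beta\in\NN^\Omega$ with
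\begin{equation}\label{flow}
\sum_\alpha\beta_{(i,\alpha)}\leq n_i\ \text{ for all }i,\qquad
\sum_i\beta_{(i,\alpha)}\leq\gamma_\alpha\ \text{ for all }\alpha,\qquad
\sum_{\omega\in\Omega'}\beta_\omega\leq\mu,
\end{equation}
and $|\beta|\geq2|\n|-|\gamma|$. If $|\gamma|\geq|\n|+l$, we may decrease $\beta$ until $|\beta|\leq|\n|-l$ without violating these conditions. This proves \eqref{layers}.

The solutions of \eqref{flow} are the integral flows in a network. It has an arc of capacity $n_i$ from the source to $i$, an arc of infinite capacity from $i$ to $\alpha$ for each $(i,\alpha)\in\Omega$, and an arc of capacity $\gamma_\alpha$ from $\alpha$ to the sink. If $\Omega'$ is a single element, the corresponding arc gets capacity $\mu$ instead. If $\Omega'=\Omega$, one arc of capacity $\mu$ is put in front of the source. By the max-flow min-cut theorem, the largest value of $|\beta|$ is the minimum of the numbers
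$$\sum_{i\in T}n_i+\sum_{\alpha\in U}\gamma_\alpha+\theta\mu,$$
where $(T,U,\theta)$ runs through a finite list which is independent of $\gamma$ and $\mu$, and $\theta\in\{0,1\}$. Therefore $\J^\n$ is the intersection, over this list, of the ideals generated by the monomials with
$$|\gamma|+\sum_{\alpha\in U}\gamma_\alpha+\theta\mu\ \geq\ 2|\n|-\sum_{i\in T}n_i.$$
Each of these ideals belongs to a filtration with positive weights, on $u_0,\dots,u_e$ if $\theta=0$ and on $u_0,\dots,u_e,z$ if $\theta=1$. Both sequences generate radical ideals. Hence all these ideals are complete, and so is $\J^\n$.
\end{proof}

In the rest of this section and in the next one, $R$ is regular and $d\geq3$.

\begin{definition}
A {\bf special curve} is a closed subscheme $C$ of a scheme $Y$ with the following properties.
\begin{enumerate}
\item $Y$ arises from $\Spec R$ by a nonempty sequence of blow-ups of closed points.
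\item $C$ is reduced, it lies in the closed fibre, and its components are isomorphic to $\PP^1_k$.
\item $C$ is the scheme-theoretic intersection of $d-1$ effective Cartier divisors of $Y$.
\end{enumerate}
\end{definition}

Such a scheme $Y$ is regular of dimension $d$ at each closed point, and it is a model of $R$ by Proposition \ref{transfer}.

Let $L_1,\dots,L_s$ be line bundles on $C$, and let $V_i\subseteq H^0(C,L_i)$ be a subspace which generates $L_i$. We write $L^\n=\bigotimes_iL_i^{\otimes n_i}$, and $V^\n$ for the image of $\bigotimes_iV_i^{\otimes n_i}$ in $H^0(C,L^\n)$. The {\em defect} of these linear systems is the function
$$g(\n)=\dim_kH^0(C,L^\n)/V^\n.$$

\begin{theorem}\label{curve}
Let $g$ be the defect of $s$ linear systems on a special curve, and suppose $g(\zero)=0$. Let $\br\in\NN^s$ with $|\br|\leq d-2$. Then there are $\mm$-primary ideals $I_1,\dots,I_s$ of $R$ such that
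$$\sum_\n\delta_\I(\n)\,\bx^\n=\frac{\sum_\n g(\n)\,\bx^\n}{\prod_{i=1}^s(1-x_i)^{r_i}}.$$
\end{theorem}

\begin{proof}
Let $Q$ be a normal ideal defining $Y$. Write $C=D_0\cap\dots\cap D_{d-2}$ and let $\cC$ be its ideal sheaf. Local equations $u_\alpha$ of the divisors $D_\alpha$ form a regular sequence at each point of $C$. Hence
$$\cN:=\cC/\cC^2=\bigoplus_{\alpha=0}^{d-2}\cN_\alpha,\qquad\cN_\alpha=\OO_Y(-D_\alpha)|_C,\qquad\cC^j/\cC^{j+1}=\Sym^j\cN.$$

\smallskip
{\em Step 1: placing the linear systems in the conormal bundle.} Choose disjoint subsets $B_1,\dots,B_s$ of $\{1,\dots,d-2\}$ with $|B_i|=r_i$, and put $\Omega=\{(i,\alpha)\mid\alpha\in B_i\cup\{0\}\}$. For $\omega=(i,0)$ set $(L_\omega,V_\omega)=(L_i,V_i)$. For the other $\omega\in\Omega$ set $(L_\omega,V_\omega)=(\OO_C,k)$.

Fix $N_0$ such that $\cN_\alpha(N_0)\otimes L_\omega^{-1}$ is very ample for every $\omega=(i,\alpha)\in\Omega$. Since $k$ is infinite, Bertini's theorem provides sections $\sigma_\omega$ of these bundles whose zero schemes are reduced, pairwise disjoint, and contained in the smooth locus of $C$. Put
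$$W_i=\bigoplus_{\omega=(i,\alpha)\in\Omega}\sigma_\omega V_\omega\ \subseteq\ H^0(C,\cN(N_0)).$$
Let $\cE^\n\subseteq(\Sym^{|\n|}\cN)(N_0|\n|)$ be the subsheaf generated by $W^\n$, and write $\cE_i=\cE^{\be_i}$.

The sheaf $\cE^\n$ is the sum of the line bundles $\prod_\omega(\sigma_\omega L_\omega)^{\beta_\omega}$, taken over all $\beta\in\NN^\Omega$ with $\sum_\alpha\beta_{(i,\alpha)}=n_i$ for each $i$. As the $B_i$ are disjoint, different $\beta$ land in different monomial summands of $\Sym^{|\n|}\cN$. So the sum is direct, and $W^\n$ decomposes in the same way. Therefore
\begin{equation}\label{count}
\dim_kH^0(\cE^\n)/W^\n=\sum_\beta g(\beta_{(1,0)},\dots,\beta_{(s,0)}).
\end{equation}
This is the coefficient of $\bx^\n$ in the required series. It remains to find ideals whose defect function is \eqref{count}.

\smallskip
{\em Step 2: choice of a twist.} Fix $N_1$ such that $U=H^0((\Sym^2\cN)(N_1))$ generates $(\Sym^2\cN)(N_1)$. For $0\leq l\leq|\n|$ put
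$$H_{\n,l}=\sum_{\m\leq\n,\ |\m|=|\n|-l}W^\m U^l,$$
and let $\cH_{\n,l}$ be the sheaf it generates. Apply Lemma \ref{uniform} on $C$ to the algebra $\bigoplus_{j,c}(\Sym^j\cN)(c)$ and the subspaces $W_i+U$. We have $\prod_i(W_i+U)^{n_i}=\bigoplus_lH_{\n,l}$, the $l$th summand lying in symmetric degree $|\n|+l$. Thus there is $c_1\geq0$ such that for all $\n$, $l$ and all $c\geq c_1$,
\begin{equation}\label{onC}
H^1(\cH_{\n,l}(c))=0,\qquad H^0(\cH_{\n,l}(c))=H^0(\OO_C(c))\,H_{\n,l}.
\end{equation}

Next choose $b\geq1$ such that $G=H^0(\cC(b))$ generates $\cC(b)$ and $H^0(\OO_Y(j))=Q^j$ for all $j\geq b$. Let $c_0$ be the constant of Lemma \ref{uniform} for the ideal $G$ on $Y$. Fix an integer
$$N>\max\{N_0,\ N_1+c_1,\ 3b+\max\{b,c_0\}\}$$
and put $K=Q^{N-2b}G^2$. This ideal is $\mm$-primary and generates $\cC^2(N)$. For every $l\geq1$, Lemma \ref{uniform} gives
\begin{equation}\label{onY}
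H^0(\cC^{2l}(Nl))=K^l,\qquad H^1(\cC^{2l}(Nl))=H^1(\cC^{2l+1}(Nl))=0.
\end{equation}
In particular $H^0(\cC(N))$ maps onto $H^0(\cN(N))$ with kernel $K$, and $K^l$ maps onto $H^0((\Sym^{2l}\cN)(Nl))$.

\smallskip
{\em Step 3: the ideals.} Choose $\tau\in H^0(\OO_C(N-N_0))$ whose zero scheme is reduced, lies in the smooth locus of $C$, and misses the zeros of all $\sigma_\omega$. Let $I_i$ be the inverse image of $\tau W_i$ in $H^0(\cC(N))\subseteq Q^N$. As $\mm$ kills $\cN$, this is an ideal of $R$. It contains $K$, so it is $\mm$-primary. We have $I_i\OO_Y=\cJ_i(N)$, where
$$\cC^2\subseteq\cJ_i\subseteq\cC,\qquad(\cJ_i/\cC^2)(N)=\tau\cE_i.$$
At a closed point of $C$ the ideals $\cJ_i$ have the form considered in Lemma \ref{local}. Here $\Omega'=\{\omega\}$ at a zero of $\sigma_\omega$, $\Omega'=\Omega$ at a zero of $\tau$, and $\Omega'=\emptyset$ at all other points. Outside $C$ the $\cJ_i$ are trivial. So $\cJ^\n$ is integrally closed, and Lemma \ref{model}(3) yields
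$$\ov{\I^\n}=H^0(\cJ^\n(N|\n|))\qquad\text{for all }\n\neq\zero.$$

\smallskip
{\em Step 4: the defect.} Fix $\n\neq\zero$. For $0\leq l\leq|\n|$ put $\cF_l=(\cJ^\n\cap\cC^{|\n|+l})(N|\n|)$. Then $\cF_0=\cJ^\n(N|\n|)$ and $\cF_{|\n|}=\cC^{2|\n|}(N|\n|)$. For $l<|\n|$, formula \eqref{layers} gives the equality
\begin{equation}\label{quot}
\cF_l/\cF_{l+1}=\tau^{|\n|-l}\,\cH_{\n,l}\big((N-N_1)l\big)
\end{equation}
of subsheaves of $(\Sym^{|\n|+l}\cN)(N|\n|)$. Multiplication by $\tau$ is injective on locally free sheaves on $C$.

We claim that $H^1(\cF_l)=0$ and $H^0(\cF_l)\subseteq\I^\n$ for $1\leq l\leq|\n|$. For $l=|\n|$ this follows from \eqref{onY}, since $K\subseteq I_i$ for all $i$. Let $1\leq l<|\n|$, and assume the claim for $l+1$. As $(N-N_1)l\geq c_1$, formulas \eqref{onC} and \eqref{quot} show that $H^1(\cF_l/\cF_{l+1})=0$ and
$$H^0(\cF_l/\cF_{l+1})\subseteq\sum_{\m\leq\n,\ |\m|=|\n|-l}\tau^{|\m|}\,W^\m\,H^0\big((\Sym^{2l}\cN)(Nl)\big).$$
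The right side is the image of $\sum_\m\I^\m K^l$, and this ideal is contained in $\I^\n\cap H^0(\cF_l)$. Hence $H^1(\cF_l)=0$ and $H^0(\cF_l)\subseteq\I^\n+H^0(\cF_{l+1})=\I^\n$. The claim follows by descending induction.

By the case $l=1$, the ideal $\ov{\I^\n}=H^0(\cF_0)$ maps onto $H^0(\cF_0/\cF_1)=\tau^{|\n|}H^0(\cE^\n)$, with kernel contained in $\I^\n$. The image of $\I^\n$ is $\tau^{|\n|}W^\n$. Therefore $\ov{\I^\n}/\I^\n\cong H^0(\cE^\n)/W^\n$, and \eqref{count} finishes the proof.
\end{proof}

\section{Curves with prescribed defect}

The first lemma shows that special curves allow us to impose equalities between the values of sections at chosen points.

\begin{lemma}\label{glue}
Let $\Gamma$ be the disjoint union of finitely many reduced plane curves, each a union of lines defined over $k$. Let $P_1,\dots,P_v$ be disjoint nonempty finite sets of smooth $k$-rational points of $\Gamma$. Let $L_1,\dots,L_s$ be line bundles on $\Gamma$, trivialised at these points. Then there are a special curve $C\supseteq\Gamma$ and extensions of the $L_i$ to $C$ such that restriction gives, for all $\n$, an isomorphism
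$$H^0(C,L^\n)\cong\{f\in H^0(\Gamma,L^\n)\mid f\text{ is constant on each }P_l\}.$$
A space of sections of $L_i$ on $C$ generates $L_i$ if it does so on $\Gamma$.
\end{lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_d$ generate $\mm$. Let $E\cong\PP^{d-1}_k$ be the exceptional divisor of the blow-up of $\mm$, and let $H_j$ be the strict transform of $\xi_j=0$. Consider the plane $\Pi=E\cap H_4\cap\dots\cap H_d$; for $d=3$ this is $E$.

Place the plane curves of $\Gamma$ in $\Pi$ by general projective transformations. Through each point $p\in\bigcup_lP_l$ draw a general line $\ell_p$, and for each $l$ draw one more general line $\ell'_l$. Let $C_0$ be the union of all these curves and lines. Apart from the singular points of the given plane curves themselves, the singularities of $C_0$ are $k$-rational nodes. Lift the equation of each line of $C_0$ to a linear form in $\xi_1,\xi_2,\xi_3$ over $R$, and let $D$ be the sum of the strict transforms of the resulting divisors. Then
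$$C_0=D\cap E\cap H_4\cap\dots\cap H_d.$$

Among the nodes just mentioned, keep the points $p$ and $\ell_p\cap\ell'_l$ for $p\in P_l$, and blow up all the others. At each node, the equations of $E,H_4,\dots,H_d$ and of the two branches of $D$ form a regular system of parameters. Hence the strict transforms of these $d-1$ divisors cut out the strict transform $C$ of $C_0$, and $C$ is special.

The curve $C$ consists of $\Gamma$ and of $v$ disjoint trees of lines. The $l$th tree is formed by $\ell'_l$ and the lines $\ell_p$ with $p\in P_l$. It meets $\Gamma$ exactly in the points of $P_l$, which are nodes of $C$. Extend each $L_i$ by the trivial bundle on the trees, using the given trivialisations. Regular functions on a tree are constant, and both assertions follow.
\end{proof}

For a nonempty finite set $\Lambda\subseteq k$, let $\Gamma(\Lambda)\subseteq\Proj k[x,y,z]$ be the union of the lines $x=cy$ with $c\in\Lambda$. We identify $c\in\Lambda$ with the smooth point $(c:1:0)$, and we trivialise $\OO(1)$ there by $y$. Since $\Gamma(\Lambda)$ is a plane curve, $\bigoplus_{n\geq0}H^0(\Gamma(\Lambda),\OO(n))$ is its homogeneous coordinate ring $A(\Lambda)$. Evaluation at the points of $\Lambda$ gives an exact sequence
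$$0\longrightarrow z\,A(\Lambda)_{n-1}\longrightarrow A(\Lambda)_n\longrightarrow U_n(\Lambda)\longrightarrow0,$$
where $U_n(\Lambda)\subseteq k^\Lambda$ is the space of functions given by polynomials of degree at most $n$.

We now use one such curve for each row of a grid, and then leave out a single row. The linear algebra involved is that of tensor products of Reed--Solomon codes.

\begin{proposition}\label{grid}
Let $\ba\in\NN^s$ be nonzero and let $\bt\in\{0,1\}^s$. Then $h_{\ba,\bt}$ is the defect of $s$ linear systems on a special curve.
\end{proposition}

\begin{proof}
Define linear functions on $\NN^s$ by
$$\nu_0(\n)=\sum_{i:\,t_i=0}n_i,\qquad\nu_j(\n)=n_j\quad(1\leq j\leq s).$$
Choose subsets $\Lambda_0,\dots,\Lambda_s$ of $k$ with $|\Lambda_0|=\nu_0(\ba)+2$ and $|\Lambda_j|=a_j+1$ for $j\geq1$. Put $\Lambda'=\Lambda_1\times\dots\times\Lambda_s$ and $\Lambda=\Lambda_0\times\Lambda'$. A {\em row of direction $j$} is specified by fixing all coordinates of $\Lambda$ except the $j$th. Rows of different directions count as different, even if they consist of the same single point. To each row $\rho$ of direction $j$ attach a copy $\Gamma_\rho$ of $\Gamma(\Lambda_j)$, with coordinate ring $A^\rho$ and with marked points indexed by $\rho$. Let $L_i$ be $\OO(\nu_j(\be_i))$ on $\Gamma_\rho$.

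Let $B_\n$ be the space of families $(f_\rho)$, indexed by all rows, in which $f_\rho\in H^0(\Gamma_\rho,L^\n)$ and any two rows through a point of $\Lambda$ give the same value at that point. Such a family defines a function on $\Lambda$. The functions which arise are those whose restriction to each row of direction $j$ lies in $U_{\nu_j(\n)}(\Lambda_j)$, for every $j$. They form the space
$$U(\n)=U_{\nu_0(\n)}(\Lambda_0)\otimes\dots\otimes U_{\nu_s(\n)}(\Lambda_s).$$
Writing $j(\rho)$ for the direction of $\rho$, we thus have an exact sequence
\begin{equation}\label{B}
0\longrightarrow\bigoplus_\rho z\,A^\rho_{\nu_{j(\rho)}(\n)-1}\longrightarrow B_\n\longrightarrow U(\n)\longrightarrow0.
\end{equation}

We show that the algebra $\bigoplus_\n B_\n$ is generated over $B_\zero=k$ by $B_{\be_1},\dots,B_{\be_s}$. Since $U(\m)U(\n)=U(\m+\n)$, it is enough to reach the kernel in \eqref{B}. Let $\rho$ have direction $j$, with $\nu_j(\n)\geq1$. Choose $i$ with $n_i\geq1$ and $\nu_j(\be_i)=1$. The family $z_\rho$ which equals $z$ on $\Gamma_\rho$ and zero elsewhere belongs to $B_{\be_i}$. By \eqref{B}, each $B_{\be_{i'}}$ restricts onto $A^\rho_{\nu_j(\be_{i'})}$. As $A^\rho$ is generated in degree one, multiplying $z_\rho$ by products of total degree $\n-\be_i$ gives the whole summand $zA^\rho_{\nu_j(\n)-1}$.

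Now fix $q\in\Lambda'$ and discard the row $\rho_0=\Lambda_0\times\{q\}$ of direction $0$. Every point of $\Lambda$ still lies on a row of direction $1$. Apply Lemma \ref{glue} to the remaining curves $\Gamma_\rho$, grouping the marked points according to the point of $\Lambda$ which they represent. We get a special curve $C$ such that $H^0(C,L^\n)$ is the space of compatible families $(f_\rho)_{\rho\neq\rho_0}$.

Let $V_i$ be the image of $B_{\be_i}$ in $H^0(C,L_i)$. It restricts onto $H^0(\Gamma_\rho,L_i)$ for each $\rho\neq\rho_0$, so it generates $L_i$. By what we have shown, $V^\n$ is the image of $B_\n$. In particular $V^\n$ contains every section whose values on $\Lambda$ are zero. Hence
$$H^0(C,L^\n)/V^\n\cong U'(\n)/U(\n),$$
where $U'(\n)$ is the space of functions on $\Lambda$ which satisfy the degree condition on all rows other than $\rho_0$.

Put $P=\bigotimes_{j\geq1}U_{n_j}(\Lambda_j)\subseteq k^{\Lambda'}$ and $M=k^{\Lambda_0}/U_{\nu_0(\n)}(\Lambda_0)$. The rows of direction $j\geq1$ say that a function lies in $k^{\Lambda_0}\otimes P$. The remaining rows say that its image in $M\otimes P$, viewed as an $M$-valued function on $\Lambda'$, vanishes outside $q$. Therefore
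$$U'(\n)/U(\n)\cong M\otimes(P\cap k\chi_q),$$
where $\chi_q$ is the characteristic function of $q$.

The characteristic function of a point of $\Lambda_j$ lies in $U_{n_j}(\Lambda_j)$ exactly when $n_j\geq a_j$. So $P\cap k\chi_q$ has dimension one if $\n\geq\ba$, and is zero otherwise. Also $\dim M=\max\{\nu_0(\ba)+1-\nu_0(\n),0\}$. For $\n\geq\ba$ this is $1$ if $n_i=a_i$ whenever $t_i=0$, and it is $0$ otherwise. The product of the two dimensions is $h_{\ba,\bt}(\n)$.
\end{proof}

\begin{proposition}\label{twolines}
Let $s=1$ and $a\geq1$. Then $h_{a,2}$ is the defect of a linear system on a special curve.
\end{proposition}

\begin{proof}
Take two copies of $(\PP^1_k,\OO(1))$, with the same $a$ marked points and the same trivialisations. Apply Lemma \ref{glue}, grouping each marked point with its copy. The sections of $L^n$ are the pairs $(f,f')$ of binary forms of degree $n$ such that $f-f'$ vanishes at the marked points. Let $V$ consist of the pairs $(f,f)$ of degree one. Then $V^n$ consists of the pairs $(f,f)$ of degree $n$, and the defect is $\max\{n+1-a,0\}=h_{a,2}(n)$.
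\end{proof}

\section{Power products with prescribed completeness}

\begin{proposition}\label{sums}
Let $d\geq3$. Let $f$ be a finite sum of elementary functions $h_{\ba,\bt}$ with $\ba\neq\zero$, each of degree at most $d-2$, or at most $d-1$ if $s=1$. Then $\kappa f$ is a defect function of $R$ for some integer $\kappa\geq1$. If $R$ is regular or $k$ is algebraically closed, one can take $\kappa=1$.
\end{proposition}

\begin{proof}
Suppose first that $R$ is regular and $f=h_{\ba,\bt}$. If $\deg f\leq d-2$, put $t'_i=\min\{t_i,1\}$ and $\br=\bt-\bt'$, so that $|\br|=\deg f$. Proposition \ref{grid} realises $h_{\ba,\bt'}$ on a special curve, and Theorem \ref{curve} shows that $f$ is a defect function. The remaining case is $s=1$ and $f=h_{a,d}$. It follows from Proposition \ref{twolines} and Theorem \ref{curve} with $r=d-2$.

Next let $R$ be regular and let $f$ be arbitrary. The blow-up of $\mm$ has infinitely many closed points with residue field $k$, and its local rings at these points are regular of dimension $d$. Realise the summands of $f$ at distinct such points and apply Proposition \ref{transfer}. If $f=0$, take $I_i=\mm$.

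For general $R$, Lemma \ref{model}(2) gives a model $Y$ and a closed point $y$ such that $\OO_{Y,y}$ is regular of dimension $d$. Its residue field is finite over $k$, hence infinite. Realise $f$ in $\OO_{Y,y}$ and apply Proposition \ref{transfer}. This gives $\kappa=[k(y):k]$, which is $1$ when $k$ is algebraically closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{multi}]
By Lemma \ref{elementary}, $f$ is a finite sum of functions $h_{\ba,\bt}$ of degree at most $d-2$. Since $f(\zero)=0$, every $\ba$ is nonzero. Apply Proposition \ref{sums}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
The conditions are necessary by Proposition \ref{necessary}. For the converse, by Proposition \ref{sums} it suffices to write $f$ as a finite sum of functions $h_{a,t}$ with $a\geq1$ and $t\leq d$. Let $p$ be the polynomial with which $f$ eventually agrees. If $p=0$, then $f$ is a finite sum of functions $h_{a,0}$ with $a\geq1$.

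Otherwise let $g=\deg p$, and let $\Delta$ be the forward difference operator. The constant $e=\Delta^gp$ is a positive integer. Choose $a>g$ so large that $f(n)=p(n)$ for $n\geq a$ and $\Delta^jp(a-g)\geq0$ for all $j$. For $n\geq a$, Newton's formula gives
$$f(n)=\sum_{j=0}^g\Delta^jp(a-g)\binom{n-a+g}{j}\ \geq\ e\binom{n-a+g}{g}=e\,h_{a,g+1}(n).$$
Thus $f-e\,h_{a,g+1}$ takes values in $\NN$ and vanishes at $0$. It eventually agrees with a polynomial which is zero or has degree less than $g$. We conclude by induction on $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sets}]
$(1)\Rightarrow(2)$. The complement of $S$ is the support of $\delta_\I$. By Proposition \ref{necessary} and Lemma \ref{elementary}, it is the union of the supports of finitely many functions $h_{\ba,\bt}$ with $\ba\neq\zero$. So $\zero\in S$. Any $c$ greater than all the coordinates of these vectors $\ba$ shows that $S$ is eventually constant.

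$(2)\Rightarrow(1)$. The constant $c$ may be increased, so assume $c\geq1$. For $\ba\in\{0,\dots,c\}^s$ define $\bt(\ba)\in\{0,1\}^s$ by $t(\ba)_i=1$ if and only if $a_i=c$. The characteristic function of $\NN^s\setminus S$ is
$$f=\sum_{\ba\in\{0,\dots,c\}^s\setminus S}h_{\ba,\bt(\ba)}.$$
All summands have degree zero and $\ba\neq\zero$. By Proposition \ref{sums}, a positive multiple of $f$ is a defect function.
\end{proof}

\begin{corollary}\label{one}
Let $d\geq3$ and let $\ba\in\NN^s$ be nonzero. There are $\mm$-primary ideals $I_1,\dots,I_s$ of $R$ such that $\I^\ba$ is their only power product which is not complete. If $R$ is regular, one can arrange that $\lambda(\ov{\I^\ba}/\I^\ba)=1$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{sums} to $h_{\ba,\zero}$.
\end{proof}

So for unrestricted ideals, the completeness of any one power product is independent of the completeness of all the others. When $|\ba|\geq d$, the ideals of Corollary \ref{one} must violate Hyry's condition, by Theorem \ref{sv}.

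Two illustrations follow, and then an example which marks the limit of Theorem \ref{multi}.

\begin{example}
Let $R=k[[x,y,z]]$ and $s\geq2$. Corollary \ref{one} with $\ba=(1,\dots,1)$ gives normal ideals $I_1,\dots,I_s$ such that $I_1\cdots I_s$ is not complete. The product becomes complete if any factor is deleted, and also if any factor is repeated. More generally, by Theorem \ref{sets} one may decide freely, for each nonempty $T\subseteq\{1,\dots,s\}$, whether $\prod_{i\in T}I_i$ is complete.
\end{example}

\begin{example}
In $R=k[[x,y,z]]$ the ideal $I=(x^2,y^2,z)$ has $\ov{I^n}=\sum_jz^{n-j}(x,y)^{2j}$, so $\delta_I(n)=\binom{n+1}{2}$. This is the largest possible order of growth. By Theorem \ref{single} the same function occurs with any delay. For each $a\geq1$ there is an $\mm$-primary ideal $J$ such that $J^n$ is complete for $n<a$ and $\lambda(\ov{J^n}/J^n)=\binom{n-a+2}{2}$ for $n\geq a$.
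\end{example}

\begin{example}\label{top}
Let $d\geq3$ and $s\geq2$. Put $f(\n)=0$ if $n_2=0$, and $f(\n)=\binom{n_1+d-1}{d-1}$ if $n_2\geq1$. This is an elementary function of degree $d-1$ with $f(\zero)=0$. We show that it is not a defect function.

Suppose $f=\delta_\I$. Then $I_1$ is normal, so its blow-up $Y$ is a model. Put $\cJ=I_2\OO_Y$. For large $n$ we have $I_1^nI_2=H^0(\cJ(n))$, and $\ov{I_1^nI_2}=H^0(\ov\cJ(n))$ by Lemma \ref{model}(3). The sheaf $\ov\cJ/\cJ$ is supported in the closed fibre, and by Lemma \ref{model}(1) it vanishes at the generic points of that fibre. Its support thus has dimension at most $d-2$. Hence $\lambda(\ov{I_1^nI_2}/I_1^nI_2)=O(n^{d-2})$, which contradicts the definition of $f$.
\end{example}

\end{document}
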